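\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{athm}{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{conjecture}[mydef]{Conjecture}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{notation}[mydef]{Notation}
\newtheorem{fact}[mydef]{Fact}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newcommand{\sea}{\mathfrak{C}}
\newcommand{\by}{\bar{y}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\bdd}{\operatorname{bdd}}
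\newcommand{\wt}{\operatorname{w}}
\newcommand{\F}{\mathcal{F}}

\title[Minimal models in simple theories]{Pillay's conjecture on minimal models in simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pillay conjectured in 1978 that a countable complete theory with an infinite minimal model has infinitely many countable models. We confirm this for simple theories, and so in particular for stable ones:

\begin{athm}\label{abstract-thm}
Let $T$ be a countable simple theory. If $T$ has a minimal model, then $T$ has infinitely many countable models.
\end{athm}

This was known for supersimple theories and for simple theories with infinitely many constants. The proof turns the absence of atomic extensions of the prime model into a nonorthogonality statement, which yields a nonisolated type of finite weight.

The first step of the proof also gives the conjecture for a class of unstable theories:

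\begin{athm}\label{abstract-thm-2}
Let $T$ be a countable theory which interprets an infinite linear order. If $T$ has a minimal model, then $T$ has $2^{\aleph_0}$ countable models.
\end{athm}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $T$ is a complete first-order theory in a countable language, with infinite models. A model is \emph{minimal} if it has no proper elementary substructure, and $T$ is an \emph{Ehrenfeucht theory} if it has finitely many, but more than one, countable models up to isomorphism. One of the oldest problems about Ehrenfeucht theories is the following\footnote{For its history, see Section 3 of the survey \cite{pt-survey}, where it is listed as open. We assume familiarity with forking in simple theories, as presented in \cite{wagner} or \cite{casanovas}.}.

\begin{conjecture}[Pillay, \cite{pillay78}]\label{pillay-conj}
If $T$ has a minimal model, then $T$ has infinitely many countable models.
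\end{conjecture}

Earlier results are of two kinds. Those of the first kind restrict forking and make no use of minimality.

\begin{fact}[\cite{lachlan, kim99}]\label{supersimple-fact}
No superstable theory, and more generally no supersimple theory, is Ehrenfeucht.
\end{fact}

The same holds for finitely based stable theories \cite{hrushovski-fb}. Whether it holds for all stable theories is again listed as open in \cite{pt-survey}.

Results of the second kind assume a supply of elements that are definable or algebraic over the empty set. Pillay showed that the elementary diagram of a countable structure has at least four countable models \cite{pillay78}, extended this to structures whose elements are algebraic of bounded degree \cite{pillay80}, and obtained infinitely many models when the structure has no order \cite{pillay82}. Tanovi\'c then proved:

\begin{fact}[\cite{tanovic11, tanovic06}]\label{constants-fact}
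The elementary diagram of a countable infinite structure has infinitely many countable models. An Ehrenfeucht theory with infinitely many distinct constants has the strict order property.
\end{fact}

A minimal model need not contain any algebraic element: consider $(\mathbb{Z}, S)$. Pillay observed that a minimal prime model does have an infinite definable set whose points are all algebraic over some finite tuple $b$. However, a single model of $T$ can have infinitely many nonisomorphic expansions by a copy of $b$, so counting models over $b$ does not count the models of $T$. Here we overcome this difficulty in simple theories.

\medskip
\textbf{Main Theorem \ref{main-thm}.}
Let $T$ be simple. If $T$ has a minimal model, then $T$ has infinitely many countable models.
\medskip

Compared to Fact \ref{supersimple-fact}, we make no assumption on ranks or weights. Compared to Fact \ref{constants-fact}, we need no constants or algebraic elements. As far as we know, the theorem is new even for stable theories. We do \emph{not} settle Conjecture \ref{pillay-conj} for arbitrary theories.

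The strategy has a loose parallel in Vasey's categoricity transfer for abstract elementary classes with primes \cite{vasey}. Vasey measures orthogonality by what is realized in a prime model. He shows that a pair of orthogonal types lets one keep extending a model while omitting one of them, so that a hypothesis forbidding such extensions forces nonorthogonality. In his paper that hypothesis is categoricity. Here it is minimality, which says that the prime model $M$ has no proper extension omitting all nonisolated types. We use none of the results of \cite{vasey}.

The proof has three steps. In the first, we fix a nonalgebraic type $q$ over the empty set and call a type \emph{negligible} if $q$ is hereditarily orthogonal to it. Minimality gives a definable set which is not negligible although all its points in $M$ are. Inside this set we find a regular type (Theorem \ref{critical-thm}). The main difficulty is that only formulas over $M$ are under control, while forking extensions involve arbitrary parameters. In a stable theory one would bridge this gap using definability of types. We show that negligibility passes from $M$ to arbitrary parameters in every simple theory (Lemma \ref{closed-lem}).

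The second step removes the parameters. Since $q$ is over the empty set, nonorthogonality produces a type $q'$ of finite weight over the empty set (Theorem \ref{weight-thm}). A count of amalgams, together with a second use of minimality, shows that some independent tuple of realizations of $q'$ has a nonisolated type. The third step is the classical argument behind Fact \ref{supersimple-fact}, in the form given to it in \cite{pillay83, kim99}.

Several tools are borrowed. The use of internal and foreign types goes back to Hrushovski (see \cite{hrushovski-kueker}), and was developed for simple theories by Wagner \cite{wagner}. Lemma \ref{domination-lem} is a form of the basic property of Wagner's $\Sigma$-closure. Lemma \ref{minimal-lem} generalizes the observation of Pillay mentioned above. The chain of finite sets in the proof of Lemma \ref{closed-lem} is in the spirit of \cite{tanovic06}, and the use of smallness to bound weight in Lemma \ref{small-lem} has a precedent in \cite{hlptw}.

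Let us comment on the hypotheses. A minimal model does not make a simple theory supersimple. For example, take the disjoint union of the finite sets of sequences ${}^{k}k$ for $k \ge 1$. Let $E_n$ hold of two sequences if they lie in the same piece and agree at all their coordinates below $n$. Every element is algebraic, so this model is minimal, and its theory is stable but not superstable. Simplicity is used throughout the proof of the main theorem, except in Lemma \ref{minimal-lem}. That lemma, combined with a theorem of Tanovi\'c on discrete orders, gives Theorem \ref{abstract-thm-2} from the abstract:

\medskip
\textbf{Theorem \ref{order-thm}.}
If $T$ has a minimal model and interprets an infinite linear order, then $T$ has $2^{\aleph_0}$ countable models.
\medskip

The two theorems together give Conjecture \ref{pillay-conj} for all weakly VC-minimal theories (Corollary \ref{vc-cor}).

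\section{Orthogonality with minimal primes}

Recall that $T$ is \emph{small} if it has only countably many complete types over the empty set. A theory that is not small has $2^{\aleph_0}$ countable models. A small theory has a prime model over every finite set, and any minimal model of it must be its prime model. We may therefore assume:

\begin{hypothesis}\label{minimal-hyp}
$T$ is small and its prime model $M$ is minimal.
\end{hypothesis}

We work in $\sea^{\mathrm{eq}}$, where $\sea$ is a monster model of $T$, and identify $M$ with $M^{\mathrm{eq}}$. Thus $\acl$ and $\dcl$ include imaginaries. The model $M$ is atomic, and tuples of $M$ with the same type are conjugate under an automorphism of $M$. We will often use that a nonempty closed set of types over a finite set is countable, and hence has an isolated point.

The next lemma is the only way in which minimality enters.

\begin{lem}\label{minimal-lem}
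Let $\F$ be a nonempty family of infinite $M$-definable sets. Then there are $X \in \F$ and a finite $B \subseteq M$, with $X$ definable over $B$, such that no subset of $X$ defined by a formula isolating a complete type over $B$ belongs to $\F$.
\end{lem}
\begin{proof}
Suppose not. Pick $X_0 \in \F$, and write $M$ as an increasing union of finite sets $B_k$, with $X_0$ definable over $B_0$. Choose inductively $X_{k+1} \subseteq X_k$ in $\F$ which isolates a complete type over $B_{k+1}$. Let $y \in \bigcap_k X_k$. Each $\tp(y/B_{k+1})$ is isolated and nonalgebraic, so $y \notin M$ and $M \cup \{y\}$ is atomic. A countable atomic set embeds elementarily into the prime model. Such an embedding sends $M$ to a proper elementary substructure of $M$, a contradiction.
\end{proof}

For the rest of this section and the next, we also assume:

\begin{hypothesis}\label{simple-hyp}
$T$ is simple.
\end{hypothesis}

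We write $\ind$ for nonforking independence. When no base is mentioned, it is the empty set. Parameter sets may contain hyperimaginaries, and $\bdd$ is bounded closure. Recall that the \emph{weight} $\wt(d/A)$ is the supremum of the sizes of the families $(c_i)$ for which there is $B \supseteq A$ such that $d \ind_A B$, the family is independent over $B$, and $d$ forks with each $c_i$ over $B$. Besides the usual forking calculus, we use the following standard facts.

\begin{fact}[see \cite{wagner, casanovas}]\label{basic-fact} \
\begin{enumerate}
\item\label{ranks} The local ranks $D(-, \phi, k)$ are finite, and the rank of a type is the least rank of a formula in it. An extension of a complete type forks if and only if one of these ranks drops. For a formula $\psi(y,z)$ and $n < \omega$, the condition $D(\psi(y,e), \phi, k) \ge n$ on $e$ is type-definable over $\emptyset$.
\item\label{cb} If $h$ is the canonical base of the Lascar strong type of $d$ over $B$, then $h \in \bdd(B)$, $d \ind_h B$, and $h$ is definable over any infinite Morley sequence in that Lascar strong type.
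\item\label{weight} If $d \ind_A B$, then $\wt(d/A) = \wt(d/AB)$. Also $\wt(de/A) \le \wt(d/A) + \wt(e/Ad)$.
\item\label{typedef} For a complete type $p$ over $\emptyset$, the condition ``$x \models p$ and $x \ind z$'' is type-definable.
\item $T$ does not have the strict order property.
\end{enumerate}
\end{fact}

We also need the usual way of extracting an internal imaginary from nonorthogonality.

\begin{fact}\label{internal-fact}
Let $a$ be a finite tuple and $\psi(y,e)$ a formula. Suppose that $e \in C$, $a \ind C$, and $a$ forks over $C$ with some realization of $\psi(y,e)$. Then there are:
\begin{enumerate}
\item a nonalgebraic imaginary $a' \in \acl(a)$;
\item a finite tuple $c$ with $a' \ind c$, containing conjugates $e_1, \ldots, e_m$ of $e$;
\item realizations $y_l$ of $\psi(y, e_l)$, for $1 \le l \le m$, with $a' \in \dcl(c y_1 \ldots y_m)$.
\end{enumerate}
\end{fact}
\begin{proof}
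The type of $a$ is not foreign to the family $\Sigma$ of conjugates of $\psi(y,e)$. By \cite[3.4.14]{wagner}, there is a hyperimaginary $h \in \dcl(a) \setminus \bdd(\emptyset)$ whose type is $\Sigma$-internal. Small theories eliminate finitary hyperimaginaries (\cite{kim98}, see also \cite{casanovas}), so $h$ is interdefinable with a sequence of imaginaries. Let $a'$ be a nonalgebraic member of this sequence.
\end{proof}

\begin{notation}\label{q-notation}
Fix a complete $1$-type $q$ over $\emptyset$, in the home sort, which is an isolated point of the set of nonalgebraic types. A \emph{factor of $q$} is a nonalgebraic type $\tp(a'/\emptyset)$, where $a' \in \acl(a)$ for some $a \models q$.
\end{notation}

\begin{remark}\label{factor-remark}
Let $q'$ be a factor of $q$. Then either $q'$ is isolated, or it is the only nonalgebraic type in some $\emptyset$-definable set $W'$ with $W' \cap M \subseteq \acl(\emptyset)$.

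Indeed, if $q$ is isolated, then so is $q'$. Otherwise let $W$ be a $\emptyset$-definable set whose only nonalgebraic type is $q$. Since $M$ omits $q$, we have $W \cap M \subseteq \acl(\emptyset)$. Let $\phi(x,a)$ isolate $\tp(a'/a)$, with $\phi(\sea, v)$ finite for all $v$. Then $W' := \bigcup_{v \in W} \phi(\sea, v)$ is as desired.
\end{remark}

\begin{defin}\label{negligible-def} \
\begin{enumerate}
\item A tuple or set $d$ is \emph{negligible over $B$} if $a \ind_C d$ whenever $C \supseteq B$, $a \models q$, and $a \ind C$. In this case we also call $\tp(d/B)$ negligible. A formula over $B$ is \emph{negligible} if all its realizations are negligible over $B$.
\item $\tp(y/B)$ is \emph{foreign} if $y \ind_C d$ whenever $C \supseteq B$, $y \ind_B C$, and $d$ is negligible over $C$.
\item A complete type is \emph{critical} if it is not negligible but all its forking extensions are.
\end{enumerate}
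\end{defin}

These notions are invariant under automorphisms of $\sea$, because $q$ is a complete type over $\emptyset$. A nonforking extension of a foreign type is foreign. The following lemma will often be used without mention.

\begin{lem}\label{basic-lem} \
\begin{enumerate}
\item\label{mon} Elements of $\bdd(B)$ are negligible over $B$. If $d$ is negligible over $B$, then so is every element of $\bdd(Bd)$, and $d$ is negligible over every larger set.
\item\label{trans} If $d$ is negligible over $B$ and $d'$ is negligible over $Bd$, then $dd'$ is negligible over $B$. A union of sets negligible over $B$ is negligible over $B$.
\item\label{parallel} If $d \ind_B B'$ and $d$ is negligible over $BB'$, then $d$ is negligible over $B$.
\item\label{factor} Every factor of $q$ is foreign and not negligible.
\item\label{crit} A critical type is foreign, and its nonforking extensions are critical.
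\item\label{product} An independent set of realizations of foreign types over $\emptyset$ has a foreign type over $\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (\ref{mon}), (\ref{trans}), and (\ref{product}) follow at once from transitivity and finite character of forking.

For (\ref{parallel}), let $C \supseteq B$ and $a \models q$ with $a \ind C$. Moving $B'$ over $Bd$, assume that $B' \ind_{Bd} Ca$. Then $B' \ind_B dCa$, so $a \ind CB'$. Hence $a \ind_{CB'} d$, and so $a \ind_C d$.

For (\ref{factor}), let $a'$ realize a factor, with $a' \ind C$ and $d$ negligible over $C$. Choose $a \models q$ with $a' \in \acl(a)$ and $a \ind_{a'} C$. Then $a \ind C$, so $a \ind_C d$ and hence $a' \ind_C d$. If $a'$ were negligible over $\emptyset$, we would get $a' \ind a'$, contradicting that $a'$ is nonalgebraic.

For (\ref{crit}), let $\tp(y/B)$ be critical and $y \ind_B C$ with $C \supseteq B$. By (\ref{parallel}), $\tp(y/C)$ is not negligible, so it is critical. If $y$ forked over $C$ with some $d$ negligible over $C$, then $y$ would be negligible over $Cd$, and so over $C$ by (\ref{trans}).
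\end{proof}

By (\ref{mon}) and (\ref{parallel}), whether a formula is negligible depends only on the set it defines. The negligible sets form an ideal containing the finite sets. The home sort is not negligible, since $q$ is a factor of itself.

\begin{lem}\label{domination-lem}
Assume that $\tp(y/C)$ is foreign and $y$ is negligible over $Cd$. If $c \ind_C d$, then $c \ind_C y$.
\end{lem}
\begin{proof}
Let $h$ be the canonical base of the Lascar strong type of $dy$ over $Cc$, and let $(d_i y_i)_{i < \omega}$ be a Morley sequence in it. Put $\bar{d} := (d_i)_{i < \omega}$. The $d_i$ are independent over $Cc$ and each satisfies $d_i \ind_C c$, so $\bar{d} \ind_C c$. As $h \in \bdd(Cc)$, we get $h \ind_C \bar{d}$.

Each $y_i$ is negligible over $C\bar{d}$, and $h$ is definable over the sequence. Thus $h$ is negligible over $C\bar{d}$, and hence over $C$. By foreignness, $y \ind_C h$. Since also $y \ind_{Ch} c$, we conclude that $y \ind_C c$.
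\end{proof}

\begin{cor}\label{weight-one}
Critical types have weight at most one.
\end{cor}
\begin{proof}
Let $\tp(y/B)$ be a nonforking extension of a critical type, and let $c_1 \ind_B c_2$. If $y$ forks with $c_1$ over $B$, then $y$ is negligible over $Bc_1$. By Lemma \ref{domination-lem}, $y \ind_B c_2$.
\end{proof}

The next lemma transfers negligibility from $M$ to the monster model. The point is that negligible sets divide with a uniform bound, even when $T$ is not low.

\begin{lem}\label{closed-lem}
Let $\psi(y,z)$ and $\sigma(z)$ be formulas over $\emptyset$. If $\psi(y,e)$ is negligible for every $e \in M$ satisfying $\sigma$, then it is negligible for every $e \in \sea$ satisfying $\sigma$.
\end{lem}
\begin{proof}
Suppose that $\sigma(e)$ holds and $\psi(y,e)$ is not negligible. By Fact \ref{internal-fact}, there are a realization $a'$ of a factor $q'$ of $q$, a finite $c \ind a'$ containing conjugates $e_1, \ldots, e_m$ of $e$, and a $\emptyset$-definable partial function $f$, such that $a' = f(c, y_1, \ldots, y_m)$ for some $y_l \models \psi(y, e_l)$.

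If $q'$ is isolated, let $W'$ be its set of realizations. Otherwise let $W'$ be as in Remark \ref{factor-remark}. Write $U(x,c)$ for the formula
\[
x \in W' \wedge \bigwedge_{l} \sigma(e_l) \wedge \exists y_1 \ldots y_m \Big( \bigwedge_{l} \psi(y_l, e_l) \wedge x = f(c, y_1, \ldots, y_m) \Big),
\]
and $U_c$ for the set it defines. We have $a' \in U_c$. On the other hand, the hypothesis shows that $U_{c'}$ is negligible for every $c' \in M$ of the same sort as $c$.

\emph{Case 1: $q'$ is isolated.} Let $c' \in M$, and let $c_0, c_1$ be independent conjugates of $c'$. We claim that $U_{c_0} \cap U_{c_1} = \emptyset$. An element $x$ of the intersection realizes $q'$ and is negligible over $c_0$, so $x \ind c_1$ by Lemma \ref{domination-lem}. It is also negligible over $c_1$, hence over $\emptyset$. This contradicts Lemma \ref{basic-lem}(\ref{factor}).

Taking a Morley sequence, we see that $c'$ begins an indiscernible sequence $(c_i)_{i < \omega}$ for which the sets $U_{c_i}$ are pairwise disjoint. This condition on $c'$ is type-definable over $\emptyset$. It holds throughout $M$, so it holds of $c$. Therefore $U(x,c)$ divides over $\emptyset$, contradicting $a' \ind c$.

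\emph{Case 2: $q'$ is not isolated.} We first check that for $c' \in M$, the set $U_{c'}$ is a finite subset of $\acl(\emptyset)$. Its points in $M$ are algebraic. If there were infinitely many, $U_{c'}$ would contain a nonalgebraic $x$ whose type over $\acl(\emptyset) c'$ is finitely satisfiable in $\acl(\emptyset)$. Then $x \models q'$, $x \ind c'$, and $x$ is negligible over $c'$, which is impossible as before.

Let $J := U_c \cap \acl(\emptyset)$. For $c' \in M$, the set $U_c \cap U_{c'}$ is a finite subset of $J$. Since $M$ is a model containing $J$, every finite subset of $J$ is contained in one of these sets. If $J$ is infinite, we obtain an infinite strictly increasing chain of uniformly definable sets, and so the strict order property. Thus $J$ is finite.

Let $(c_i)_{i < \omega}$ be a coheir sequence over $M$ with $c_0 = c$. The inclusion $U_{c_0} \cap U_{c'} \subseteq J$ holds for all $c' \in M$, hence also for $c' = c_1$. So the formula $U(x,c) \wedge x \notin J$ divides over $M$. But this formula is satisfied by any realization of a nonforking extension of $\tp(a'/c)$ to $Mc$, and such an extension does not fork over $\emptyset$. This is a contradiction.
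\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{critical-thm}
There are a finite tuple $b \in M$ and a non-negligible formula $\theta(y,b)$ with the following property. For every realization $y$ of $\theta(y,b)$ there is a set $A$, containing $b$ and negligible over $b$, such that $\tp(y/A)$ is critical or negligible.
\end{thm}
\begin{proof}
Apply Lemma \ref{minimal-lem} to the family of non-negligible $M$-definable sets. We get $b \in M$ and a non-negligible $b$-definable set $X$ in which every isolated type over $b$ is negligible. In particular, every point of $X \cap M$ is negligible over $b$.

The types over $b$ in $X$ that contain no negligible formula form a nonempty closed set. Let $s_0$ be an isolated point of it, and let $\theta(y,b) \in s_0$ define a subset of $X$ containing no other point of it. Every other type over $b$ containing $\theta(y,b)$ is negligible. As $\theta(y,b)$ is not negligible, neither is $s_0$. By invariance, it is enough to find the required set $A$ for one realization of $s_0$.

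Enumerate the pairs indexing the local ranks as $(\phi_n, k_n)_{n \ge 1}$, and write $D_n$ for $D(-, \phi_n, k_n)$. Let $\theta_0 := \theta(y,b)$. For $n \ge 1$, choose $\theta_n$ of least $D_n$-rank among the non-negligible formulas over $M$ that imply $\theta_{n-1}$. Let $s$ be a complete type over $M$ which contains every $\theta_n$ and no negligible formula. Then $s$ extends $s_0$, and $D_n(s) = D_n(\theta_n)$ for all $n \ge 1$.

\emph{Claim.} Every forking extension of $s$ is negligible.

\emph{Proof of the claim.} Such an extension contains a formula $\psi(y,e)$ such that, for some $n$,
\[
D_n(\theta_n \wedge \psi(y,e)) < D_n(\theta_n).
\]
Write $\theta_n = \theta_n(y,t)$ with $t \in M$. By Fact \ref{basic-fact}(\ref{ranks}), there is a formula $\sigma \in \tp(et/\emptyset)$ such that $D_n(\theta_n(y,t') \wedge \psi(y,e')) < D_n(\theta_n)$ whenever $\sigma(e',t')$ holds. Since $\tp(t/\emptyset)$ is isolated, we can arrange that $\sigma(e',t')$ also implies that $t'$ has the same type as $t$.

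Suppose that $e', t' \in M$ satisfy $\sigma$. An automorphism of $M$ sending $t'$ to $t$ carries $\theta_n(y,t') \wedge \psi(y,e')$ to a formula over $M$ which implies $\theta_n$ and has smaller $D_n$-rank. By the choice of $\theta_n$, that formula is negligible. Lemma \ref{closed-lem} now shows that $\theta_n(y,t) \wedge \psi(y,e)$ is negligible. This proves the claim.

Let $A := \{b\} \cup \theta(M,b)$ and let $y \models s$. The set $A$ is negligible over $b$. Since $s_0$ is not negligible, $y$ is not negligible over $A$. Also $s$ is finitely satisfiable in $\theta(M,b)$, so $y \ind_A M$.

To see that $\tp(y/A)$ is critical, suppose that $y$ forks with $B \supseteq A$ over $A$. Moving $B$ over $Ay$, assume that $B \ind_{Ay} M$. Then $M \ind_A yB$, so $y \ind_B M$. Moreover $y$ forks with $B$ over $M$, since otherwise $y \ind_A MB$. By the claim, $y$ is negligible over $MB$. By Lemma \ref{basic-lem}(\ref{parallel}), it is negligible over $B$.
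\end{proof}

\begin{remark}
A critical type is foreign and has negligible forking extensions, so it is regular. We will only use Corollary \ref{weight-one}.
\end{remark}

\section{Counting models in simple theories}

In this section we prove Theorem \ref{abstract-thm}. Hypotheses \ref{minimal-hyp} and \ref{simple-hyp} remain in force. We begin by passing from the formula $\theta(y,b)$ to a type over the empty set.

\begin{lem}\label{coordinates-lem}
There are a factor $q'$ of $q$ and $m < \omega$ with the following property. For every tuple $Z$ of $n$ realizations of $q'$ and every set $E$, there are a tuple $c$, a set $C \supseteq c$, and a finite tuple $\by$ such that:
\begin{enumerate}
\item $c \ind ZE$, and $C$ is negligible over $c$;
\item $\wt(\by / C) \le mn$;
\item $Z$ is negligible over $C\by$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Fact \ref{internal-fact} to the formula $\theta(y,b)$ of Theorem \ref{critical-thm} and a suitable realization of $q$. This gives a factor $q'$ and a number $m$. For each $z \in Z$ there is then a finite $c_z \ind z$ such that $z$ is definable over $c_z$ and $m$ further elements, each satisfying a conjugate of $\theta(y,b)$ with parameters in $c_z$. Choose the $c_z$ one after the other, each independent over $z$ from $ZE$ and the earlier ones. Their concatenation $c$ satisfies $c \ind ZE$.

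Let $y_1, \ldots, y_{mn}$ list all the further elements, so that $Z \subseteq \dcl(c y_1 \ldots y_{mn})$. By Theorem \ref{critical-thm}, there are sets $A_l$ negligible over $c$ such that $\tp(y_l/A_l)$ is critical or negligible. Let $C := c \cup \bigcup_l A_l$.

Go through the $y_l$ in order, and keep $y_l$ if it is not negligible over $C$ together with the elements kept so far. Let $\by$ be the tuple of kept elements. Every $y_l$ is negligible over $C\by$, hence so is $Z$. If $y_l$ is kept, then its type over $C$ and the earlier kept elements is a non-negligible extension of $\tp(y_l/A_l)$, and is therefore critical. By Corollary \ref{weight-one} and Fact \ref{basic-fact}(\ref{weight}), $\wt(\by/C) \le mn$.
\end{proof}

\begin{notation}
From now on, $q'$ and $m$ are as in Lemma \ref{coordinates-lem}. A \emph{free tuple} is a finite tuple of independent realizations of $q'$.
\end{notation}

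\begin{thm}\label{weight-thm} \
\begin{enumerate}
\item\label{wt-1} The type $q'$ has weight at most $m$.
\item\label{wt-2} Let $Z$ be any tuple of $n$ realizations of $q'$, and let $(X_i)_{i \in I}$ be an independent family of free tuples. Then at most $mn$ of the $X_i$ fork with $Z$.
\end{enumerate}
\end{thm}
\begin{proof}
For (\ref{wt-1}), let $a' \models q'$ and apply Lemma \ref{coordinates-lem} with $Z = a'$ and $E = \emptyset$. Since $q'$ is foreign, $a' \ind C$. It is therefore enough to bound $\wt(a'/C)$.

Let $B \supseteq C$ with $a' \ind_C B$, and let $(c_i)$ be a family independent over $B$ whose members all fork with $a'$ over $B$. Moving $B$ and the $c_i$ over $Ca'$, we can assume that $B \ind_{Ca'} \by$, and hence that $\by \ind_C B$. Now $\tp(a'/B)$ is foreign and $a'$ is negligible over $B\by$. By Lemma \ref{domination-lem}, each $c_i$ forks with $\by$ over $B$. So the family has at most $m$ members.

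For (\ref{wt-2}), apply Lemma \ref{coordinates-lem} with $E := \bigcup_i X_i$. By Lemma \ref{basic-lem}(\ref{product}), the types of $E$ and of each $X_i$ are foreign. Thus $E \ind C$, and the $X_i$ are independent over $C$. If $X_i \ind_C \by$, then $X_i \ind C\by$, so $X_i \ind_{C\by} Z$ by foreignness, and so $X_i \ind Z$. Hence every $X_i$ that forks with $Z$ forks with $\by$ over $C$. There are at most $mn$ of these.
\end{proof}

Part (\ref{wt-2}) only concerns tuples of realizations of $q'$. Smallness gives a weaker statement for arbitrary tuples.

\begin{lem}\label{small-lem}
Let $b$ be a finite tuple and let $(x_n)_{n < \omega}$ be an independent sequence of realizations of $q'$. Then $x_n \ind b$ for some $n$.
\end{lem}
\begin{proof}
Suppose not. We will find $2^{\aleph_0}$ types of $(m+1)$-tuples of conjugates of $b$. For $S \subseteq \omega$, write $x_S := \{x_n \mid n \in S\}$.

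Let $\psi_n(x,b) \in \tp(x_n/b)$ fork over $\emptyset$. Every independent set of realizations of $q'(x) \cup \{\psi_n(x,b)\}$ is finite. Otherwise, by Fact \ref{basic-fact}(\ref{typedef}) and compactness, there would be an uncountable one, and by local character one of its members would be independent from $b$. Let $Y_n$ be a maximal such set. Then every realization of $q'(x) \cup \{\psi_n(x,b)\}$ forks with $Y_n$.

Any finite tuple $Z$ of realizations of $q'$ is independent from some final segment of $(x_n)_{n < \omega}$. Otherwise infinitely many disjoint finite blocks of the sequence would fork with $Z$, contradicting Theorem \ref{weight-thm}(\ref{wt-2}). Passing to a subsequence, we can therefore assume that $\{x_i \mid i > n\}$ is independent from $x_0 \ldots x_n Y_n$ for every $n$. It follows that
\begin{equation}\label{thin-eq}
Y_n \ind_{x_{S \cap n}} x_S \quad \text{whenever } n \notin S.
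\end{equation}

For $S \subseteq \omega$, let $(b^j, (Y_n^j)_{n < \omega})$, for $j \le m$, be realizations of $\tp(b, (Y_n)_{n < \omega} / x_S)$ which are independent over $x_S$. Let $p_S := \tp(b^0 \ldots b^m / \emptyset)$.

\emph{Claim.} If $p_S = p_{S'}$, then $|(S' \setminus S) \cap N| \le m \, |S \cap N|$ for all $N < \omega$.

\emph{Proof of the claim.} Work with the tuples $b^j$ and $Y_n^j$ chosen for $S$. Since $b^0 \ldots b^m$ realizes $p_{S'}$, there is an independent family $(x'_n)_{n \in S'}$ of realizations of $q'$ such that $\psi_n(x'_n, b^j)$ holds for all $j \le m$.

Let $n \in S' \setminus S$. Then $x'_n$ forks with each of $Y_n^0, \ldots, Y_n^m$. These sets are independent over $x_S$, so by (\ref{thin-eq}) they are independent over $x_{S \cap n}$. If $x'_n \ind x_{S \cap n}$, then $x'_n$ forks with each of them over $x_{S \cap n}$, contradicting Theorem \ref{weight-thm}(\ref{wt-1}). So $x'_n$ forks with $x_{S \cap n}$.

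Thus $x'_n$ forks with $x_{S \cap N}$ for every $n \in (S' \setminus S) \cap N$. The claim now follows from Theorem \ref{weight-thm}(\ref{wt-2}).

Partition $\omega$ into consecutive nonempty finite intervals $I_k$ with $|I_k| > m \sum_{l < k} |I_l|$. For $\eta \subseteq \omega$, let $S_\eta := \bigcup_{k \in \eta} I_k$. Suppose that $\eta$ and $\eta'$ first differ at $k$, say with $k \in \eta'$. The inequality of the claim then fails for $S = S_\eta$, $S' = S_{\eta'}$, and $N = \max I_k + 1$. So the types $p_{S_\eta}$ are pairwise distinct, contradicting smallness.
\end{proof}

We now use minimality a second time.

\begin{lem}\label{nonisolated-lem}
Some free tuple has a nonisolated type over $\emptyset$.
\end{lem}
\begin{proof}
Suppose not. In particular $q'$ is isolated. Let $\F$ be the family of $M$-definable sets of realizations of $q'$ that do not fork over $\emptyset$. It is nonempty and its members are infinite. Let $X \in \F$ and $B \subseteq M$ be given by Lemma \ref{minimal-lem}.

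We build an independent sequence $(x_n)_{n < \omega}$ in $X \cap M$. Given $x_0, \ldots, x_{n-1}$, there is $x \in X$ with $x \ind B x_0 \ldots x_{n-1}$, because $X$ does not fork. The tuple $(x_0, \ldots, x_{n-1}, x)$ is free, so its type is isolated. Hence there is $x_n \in X \cap M$ such that $(x_0, \ldots, x_n)$ has the same type.

By Lemma \ref{small-lem}, $x_n \ind B$ for some $n$. Since $x_n \in M$, its type over $B$ is isolated. The isolating formula defines a subset of $X$ which belongs to $\F$. This contradicts the choice of $X$ and $B$.
\end{proof}

What remains is the usual argument from finite weight. For realizations $u, v$ of a complete type $r$ over $\emptyset$, write $u \to v$ (``$u$ semi-isolates $v$'') if some formula in $\tp(v/u)$ implies $r$. This relation is reflexive and transitive, and it holds when $\tp(v/u)$ is isolated. We include a proof of the next fact, as it is short.

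\begin{fact}[\cite{kim99}]\label{kim-fact}
If $u \to v$ and $v \not\to u$, then $u$ forks with $v$.
\end{fact}
\begin{proof}
Let $\phi(u,x)$ witness $u \to v$, and suppose that $u \ind v$. Choose $w$ with $\tp(vw) = \tp(uv)$ and $w \ind_v u$. Then $w \ind uv$, so $v \ind uw$. Hence $\phi(u,x) \wedge \phi(x,w)$, which $v$ satisfies, does not divide over $\emptyset$.

Choose conjugates $(u_i, v_i, w_i)_{i < \omega}$ of $(u,v,w)$ with $u_{i+1} = w_i$. Suppose that $j \ge i + 2$ and some $x$ satisfies $\phi(u_j, x) \wedge \phi(x, w_i)$. Then $v_{i+1} \to u_j \to x \to w_i = u_{i+1}$, which is impossible. So the formulas $\phi(u_{2i}, x) \wedge \phi(x, w_{2i})$ are pairwise inconsistent. Thus $\phi(u,x) \wedge \phi(x,w)$ divides, a contradiction.
\end{proof}

We restate all the hypotheses in the main theorem.

\begin{thm}\label{main-thm}
Let $T$ be a countable complete simple theory with infinite models. If $T$ has a minimal model, then $T$ has infinitely many countable models.
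\end{thm}
\begin{proof}
Suppose that $T$ has only finitely many countable models. Then $T$ is small, so Hypotheses \ref{minimal-hyp} and \ref{simple-hyp} hold. By Lemma \ref{nonisolated-lem}, there is a nonisolated type $r_0$ of a free tuple.

Given a nonisolated type $r_n$ of a free tuple, we define $r_{n+1}$. Let $w \models r_n$ with $w \ind M$. Let $v \models r_n$ be such that $\tp(v/Mw)$ is finitely satisfiable in $M$. Then $v \ind_M w$, and hence $v \ind w$. Also $w \not\to v$, because every formula in $\tp(v/w)$ has a solution in $M$ and $M$ omits $r_n$. Let $r_{n+1} := \tp(vw/\emptyset)$. This is again a nonisolated type of a free tuple.

Let $N_n$ be prime over a realization of $r_n$. There are $n < n'$ such that $N_n$ and $N_{n'}$ are isomorphic as models of $T$. Then $N_n$ realizes $r_{n+1}$. So there are realizations $u, v, w$ of $r_n$ such that
\[
u \to v, \qquad u \to w, \qquad v \ind w, \qquad w \not\to v.
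\]

Put $v_0 := u$. Choose inductively $v_{i+1}, w_{i+1}$ such that $(v_i, v_{i+1}, w_{i+1})$ is a conjugate of $(u,v,w)$ and $v_{i+1} w_{i+1} \ind_{v_i} w_1 \ldots w_i$. By induction on $i$, the tuples $w_1, \ldots, w_i, v_i$ are independent. Thus $(w_i)_{i \ge 1}$ is an independent family of free tuples.

By transitivity, $u \to v_i$ and $u \to w_i$ for all $i \ge 1$. Since $w_i \not\to v_i$, it follows that $w_i \not\to u$. By Fact \ref{kim-fact}, $u$ forks with every $w_i$. But $u$ is a finite tuple of realizations of $q'$, so this contradicts Theorem \ref{weight-thm}(\ref{wt-2}).
\end{proof}

\begin{cor}
Every simple Ehrenfeucht theory has an uncountable atomic model.
\end{cor}
\begin{proof}
By Theorem \ref{main-thm}, the prime model has a proper elementary substructure, which is again prime. So every countable atomic model has a proper countable atomic elementary extension. Take the union of an $\omega_1$-chain of these.
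\end{proof}

\section{Counting models in ordered theories}

We now drop Hypothesis \ref{simple-hyp} and prove Theorem \ref{abstract-thm-2}. A linear order is \emph{discrete} if every element other than a maximum has an immediate successor and every element other than a minimum has an immediate predecessor.

\begin{fact}[\cite{tanovic24}]\label{discrete-fact}
A countable complete theory which interprets an infinite discrete linear order has $2^{\aleph_0}$ countable models.
\end{fact}

The interpretation may use finitely many parameters, since a countable model has only countably many expansions by finitely many constants.

\begin{thm}\label{order-thm}
If $T$ has a minimal model and interprets an infinite linear order, possibly with parameters, then $T$ has $2^{\aleph_0}$ countable models.
\end{thm}
\begin{proof}
We can assume that $T$ is small, so that Hypothesis \ref{minimal-hyp} holds. By Fact \ref{discrete-fact}, it is enough to find an infinite discrete definable order. Let $(L_e, <_e)$ be an infinite linear order definable in $\sea^{\mathrm{eq}}$ with parameter $e$.

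Suppose first that whenever $e' \in M$ and $(L_{e'}, <_{e'})$ is a linear order, that order is finite. Then $M$ satisfies the sentence saying that every linear order in this definable family is discrete. So $(L_e, <_e)$ is discrete, and we are done.

Otherwise we can assume that $e \in M$. Apply Lemma \ref{minimal-lem} to the family of infinite $M$-definable subsets of $L_e$. We get a finite $B \subseteq M$ and an infinite $B$-definable $X \subseteq L_e$ in which every isolated type over $B$ is algebraic. Thus $X \cap M \subseteq \acl(B)$. Add $e$ to $B$. Since $X$ is linearly ordered over $B$, we now have $X \cap M \subseteq \dcl(B)$.

By smallness, we can shrink $X$ to an infinite $B$-definable set with only one nonalgebraic type over $B$. Every $B$-definable subset of $X$ is then finite or cofinite. In particular, each point of $X \cap M$ has either finitely many predecessors or finitely many successors in $X$. After removing finitely many points, $X \cap M$ therefore has order type $\omega$, $\omega^\ast$, or $\omega + \omega^\ast$. All three are discrete.
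\end{proof}

Guingona and Laskowski introduced the weakly VC-minimal theories, which include the VC-minimal ones, and proved the following dichotomy.

\begin{fact}[3.5 in \cite{guingona-laskowski}]\label{vc-fact}
A weakly VC-minimal theory is either stable or interprets an infinite linear order.
\end{fact}

\begin{cor}\label{vc-cor}
A countable weakly VC-minimal theory with a minimal model has infinitely many countable models.
\end{cor}
\begin{proof}
Combine Fact \ref{vc-fact} with Theorems \ref{main-thm} and \ref{order-thm}.
\end{proof}

\begin{remark}
The same proof gives Conjecture \ref{pillay-conj} for any class of theories whose non-simple members interpret infinite linear orders. We do not know how to carry out Section 2 without simplicity, even for NSOP$_1$ theories, as the arguments there use base monotonicity of forking throughout.
\end{remark}

\begin{thebibliography}{HLPTW92}

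\bibitem[Cas11]{casanovas}
Enrique Casanovas, \emph{Simple theories and hyperimaginaries}, Lecture Notes in Logic, vol.~39, Cambridge University Press, 2011.

\bibitem[GL13]{guingona-laskowski}
Vincent Guingona and Michael~C. Laskowski, \emph{On VC-minimal theories and variants}, Archive for Mathematical Logic \textbf{52} (2013). arXiv:1110.4274.

\bibitem[HLPTW92]{hlptw}
Bernhard Herwig, James~G. Loveys, Anand Pillay, Predrag Tanovi\'c, and Frank~O. Wagner, \emph{Stable theories without dense forking chains}, Archive for Mathematical Logic \textbf{31} (1992), 297--303.

\bibitem[Hru89a]{hrushovski-kueker}
Ehud Hrushovski, \emph{Kueker's conjecture for stable theories}, The Journal of Symbolic Logic \textbf{54} (1989), 207--220.

\bibitem[Hru89b]{hrushovski-fb}
Ehud Hrushovski, \emph{Finitely based theories}, The Journal of Symbolic Logic \textbf{54} (1989), 221--225.

\bibitem[Kim98]{kim98}
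Byunghan Kim, \emph{A note on Lascar strong types in simple theories}, The Journal of Symbolic Logic \textbf{63} (1998), 926--936.

\bibitem[Kim99]{kim99}
Byunghan Kim, \emph{On the number of countable models of a countable supersimple theory}, Journal of the London Mathematical Society (2) \textbf{60} (1999), 641--645.

\bibitem[Lac73]{lachlan}
Alistair~H. Lachlan, \emph{On the number of countable models of a countable superstable theory}, Logic, Methodology and Philosophy of Science IV, North-Holland, 1973, pp.~45--56.

\bibitem[Pil78]{pillay78}
Anand Pillay, \emph{Number of countable models}, The Journal of Symbolic Logic \textbf{43} (1978), 492--496.

\bibitem[Pil80]{pillay80}
Anand Pillay, \emph{Theories with exactly three countable models and theories with algebraic prime models}, The Journal of Symbolic Logic \textbf{45} (1980), 302--310.

\bibitem[Pil82]{pillay82}
Anand Pillay, \emph{Dimension theory and homogeneity for elementary extensions of a model}, The Journal of Symbolic Logic \textbf{47} (1982), 147--160.

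\bibitem[Pil83]{pillay83}
Anand Pillay, \emph{Countable models of stable theories}, Proceedings of the American Mathematical Society \textbf{89} (1983), 666--672.

\bibitem[PT25]{pt-survey}
Anand Pillay and Predrag Tanovi\'c, \emph{The number of countable models of first-order theories}, preprint, 2025. arXiv:2508.06854.

\bibitem[Tan06]{tanovic06}
Predrag Tanovi\'c, \emph{On constants and the strict order property}, Archive for Mathematical Logic \textbf{45} (2006), 423--430.

\bibitem[Tan11]{tanovic11}
Predrag Tanovi\'c, \emph{Minimal first-order structures}, Annals of Pure and Applied Logic \textbf{162} (2011), 948--957.

\bibitem[Tan24]{tanovic24}
Predrag Tanovi\'c, \emph{Vaught's conjecture for theories of discretely ordered structures}, Notre Dame Journal of Formal Logic \textbf{65} (2024).

\bibitem[Vas18]{vasey}
Sebastien Vasey, \emph{Shelah's eventual categoricity conjecture in tame abstract elementary classes with primes}, Mathematical Logic Quarterly \textbf{64} (2018), 25--36.

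\bibitem[Wag00]{wagner}
Frank~O. Wagner, \emph{Simple theories}, Mathematics and its Applications, vol.~503, Kluwer Academic Publishers, 2000.

\end{thebibliography}

\end{document}
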